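\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}
\newtheorem{Alg}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\xk}{x^{(k)}}
\newcommand{\xkk}{x^{(k+1)}}
\newcommand{\xz}{x^{(0)}}
\newcommand{\wk}{w^{(k)}}
\newcommand{\rk}{r^{(k)}}
\newcommand{\ek}{e^{(k)}}

\title{On the convergence of Kaczmarz and stochastic gradient methods without the tangential cone condition}
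\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a class of iterations for finitely many nonlinear equations in finitely many unknowns. It includes the Landweber--Kaczmarz and Levenberg--Marquardt--Kaczmarz methods and stochastic gradient descent with constant or Polyak steplength. The existing theory of these methods rests on hypotheses such as the tangential cone condition or the Polyak--{\L}ojasiewicz inequality. We prove that no such hypothesis is needed if the equations are real analytic, or Lipschitz continuous and subanalytic. Started near any solution, however degenerate, the iterates stay near it and converge, in whatever order the equations are visited. For noisy data we prove finite termination under the discrepancy principle and a H\"older error estimate. We also derive convergence rates. Examples show that the rate for the iterates is attained, that the iterates may have infinite length, and that neither finiteness assumption can be dropped.
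\end{abstract}

\section{Introduction}\label{sec1}

The data of an inverse problem are often collected in separate experiments, one for each source, illumination or applied current. Once the unknown object is described by finitely many parameters, its reconstruction amounts to solving a system
\begin{equation}\label{system}
F_i(x)=y_i,\qquad i=1,\dots,m,\qquad x\in\R^n,
\end{equation}
whose right-hand sides are known only approximately. Nonlinear systems of this kind occur in ultrasound tomography \cite{NW}, phase retrieval \cite{Wei} and multispectral computed tomography \cite{GC}. They also describe the training of an overparametrized model, where each equation asks the model to fit one sample \cite{BBM}.

When the equations are numerous or expensive, it is natural to use one of them at a time. The basic iteration is
\begin{equation}\label{LK}
\xkk=\xk-\alpha_kF_{i_k}'(\xk)^*\bigl(F_{i_k}(\xk)-y_{i_k}\bigr).
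\end{equation}
It is called the Landweber--Kaczmarz method if the indices $i_k$ are cyclic, and stochastic gradient descent (SGD) if they are random.

Since the work of Hanke, Neubauer and Scherzer \cite{HNS}, the standard hypothesis in the analysis of such iterations has been the tangential cone condition
\begin{equation}\label{TCC}
\|F_i'(x)(x-z)-(F_i(x)-F_i(z))\|\le\eta\|F_i(x)-F_i(z)\|,
\end{equation}
with $\eta<1/2$ or $\eta<1$, for all $x,z$ near a solution. It makes the distance to every nearby solution decrease. It underlies the results on the cyclic method \cite{KS,HLS}, on its steepest descent, Levenberg--Marquardt and projective variants \cite{DHLS,BKL,LS}, and on SGD \cite{JZZ}. However, \eqref{TCC} is hard to verify in applications \cite{Kin22}, and it fails already for the polynomial $x_2-x_1^2$. The known alternatives are again structural hypotheses. They include convexity-type conditions \cite{GLW,GC} and, for a single equation, weakened cone conditions \cite{Kin17} and H\"older stability \cite{dHQS}. In machine learning, local convergence of SGD with constant steplength is known under the Polyak--{\L}ojasiewicz (PL) inequality and related growth conditions \cite{BBM,LDBDM,KK}. These exclude solutions at which the residual vanishes to higher order.

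For descent methods the situation is much better. There the Kurdyka--{\L}ojasiewicz (KL) inequality, which holds for every analytic or subanalytic objective, gives convergence with no nondegeneracy assumption \cite{AMA,ABS,BLPPR}. This approach extends to \eqref{LK} when the steplengths tend to zero and the sampling is unbiased or proceeds by full sweeps, because the iteration is then a small perturbation of the gradient method \cite{Tad,DK,LMQ}. It breaks down for a constant steplength. The total squared residual may then increase whichever equation is selected, and finite length of the sequence, which is the usual conclusion of a KL argument, may be false (Example \ref{ex1}). To our knowledge, it has remained open whether \eqref{LK} with a small constant steplength converges locally for every polynomial system, even for cyclic or independent random indices.

In this paper we show that it does, for every sequence of indices. The result covers analytic maps with values in Hilbert spaces, Lipschitz continuous subanalytic maps, and a general class of steps. The solution need not be isolated and the Jacobians may be singular. The restrictions on the steplength and on the discrepancy parameter are the usual ones for linear equations. For noisy data we prove finite termination and an error estimate, and for \eqref{LK} the regularization property.

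One step of our proof resembles a device of Bonettini, Loris, Porta, Prato and Rebegoldi \cite{BLPPR}. Their linesearch iterates lack the first-order information required by the KL argument. They therefore apply the inequality at an auxiliary proximal point, where an optimality condition is available, and carry the outcome back to the iterate. We use auxiliary points recursively. Our auxiliary points are the nearest points to the iterates in a simpler subanalytic set, and the optimality condition is orthogonality to that set. In \cite{BLPPR} the way back goes through the values of the objective. We have no decreasing objective, so we carry back vectors instead, namely vectors satisfying a logarithmic version of \eqref{TCC}.

Other ingredients also have precedents. Projections of iterates onto strata were used for the subgradient method with small steps by Lai and Song \cite{LaiSong}; see also \cite{CS}. Without the logarithmic term, our vectors are a pointwise form of the Lipschitz vector fields of Mostowski \cite{Mos} and Parusi\'nski \cite{Par}, and we construct them by preparation as in \cite{Par}. The idea of controlling the diameter of an orbit by a sum of squares appears, for linear projections, in the work of Kirchheim, Kopeck\'a and M\"uller \cite{KKM}.

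\section{The problem and some preliminaries}\label{sec2}

\subsection{Notations}

We write $B(x,t)$ for the closed ball of centre $x$ and radius $t$, and $\chi_X$ for the function equal to $1$ on $X$ and to $0$ elsewhere. The fibre of a subset $X$ of a product is $X_s=\{x:(s,x)\in X\}$. The symbol $\cO(t)$ stands for a scalar or vector of norm at most a constant times $t$. The constant never depends on the points involved, or on the quantities called $K$, $s$, $k$ and $\delta$ below.

For $t>0$ and for a nonzero scalar or vector $\xi$ we set
\[
\omega(t)=t^2\log(1/t),\qquad \Lambda(\xi)=\log(1/\|\xi\|)\,\xi,
\]
with $\omega(0)=0$ and $\Lambda(0)=0$. If $\rho>0$, $q\ge1$ and $\|\xi\|\le q\rho$, then
\begin{equation}\label{log1}
\|\Lambda(\xi)-\log(1/\rho)\xi\|\le q^2\rho,\qquad
\bigl|\omega(\|\xi\|)-\log(1/\rho)\|\xi\|^2\bigr|\le q^3\rho^2,
\end{equation}
because $t|\log t|\le q^2$ on $(0,q]$. Applying the first bound to each coordinate, we get for $u,\xi\in\R^N$ and $\sigma\in\{0,1\}$
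\begin{equation}\label{log2}
|u_l-\sigma\Lambda(\xi_l)|\le K|\xi_l|\ \ \forall l
\quad\Longrightarrow\quad
\|u-\sigma\Lambda(\xi)\|\le(K+\sqrt N)\|\xi\|.
\end{equation}

\subsection{Problem formulation}

We consider system \eqref{system}, where $F_i$ takes values in a real Hilbert space $Y_i$. We are given data with $\|y_i^\delta-y_i\|\le\delta$ for all $i$; the case $\delta=0$ is included. The set $J_i(x)$ below plays the role of the derivative of $F_i$.

\begin{Ass}\label{ass}
The point $\bar x$ solves \eqref{system}, and for each $i$ one of the following holds on a neighbourhood of $\bar x$.
\begin{itemize}
\item[(a)] $F_i$ is real analytic, and $J_i(x)=\{F_i'(x)\}$.
\item[(b)] $Y_i=\R^{n_i}$, $F_i$ is Lipschitz continuous and subanalytic, and $J_i(x)$ is the set of matrices whose rows are Clarke subgradients at $x$ of the corresponding components of $F_i$.
\end{itemize}
\end{Ass}

This assumption is in force throughout Section \ref{sec3}. We measure the exact residual by
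\[
G(x)=\max_i\|F_i(x)-y_i\|.
\]

\subsection{Notions of subanalytic geometry}

Subanalytic always means globally subanalytic, that is, definable in the o-minimal structure $\R_{\rm an}$. Semialgebraic functions, and restrictions of analytic functions to compact balls, are subanalytic. In particular, so is $G$ on a small ball around $\bar x$. By a \emph{family} we mean a finite set of real-valued subanalytic functions, extended by zero outside their domains.

We use the following standard facts \cite{vdDM}. Sets and functions defined by first-order formulas from subanalytic ones are subanalytic. Subanalytic sets and functions admit finite $C^1$ cell decompositions. We have $\dim(\overline X\setminus X)<\dim X$ for nonempty $X$. The finite fibres of a subanalytic set have bounded cardinality. A subanalytic function on $(0,1)$ which tends to $0$ at $0$ is $\cO(t^\gamma)$ near $0$ for some $\gamma>0$. We also need two deeper results.

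\begin{Lemma}[Preparation theorem \cite{Par,LR}; see also \cite{CM}]\label{prep}
Let $\cG$ be a family on $\R^N\times\R$. There is a finite partition of $\R^N\times\R$ into graphs $\{u\in D,\ \xi=\beta(u)\}$ and bands $\{u\in D,\ \beta^-(u)<\xi<\beta^+(u)\}$, with $D,\beta,\beta^\pm$ subanalytic and $\beta^\pm\equiv\pm\infty$ allowed, with the following property. Each band has a subanalytic centre $\zeta:D\to\R$, with $\xi\ne\zeta(u)$ on the band, such that every $g\in\cG$ can be written on the band as
\begin{equation}\label{prepared}
g=\pi_0\,U(\pi_1,\dots,\pi_j),\qquad \pi_l(u,\xi)=a_l(u)|\xi-\zeta(u)|^{q_l}.
\end{equation}
Here the $a_l$ are subanalytic, the $q_l$ are rational, the map $(\pi_1,\dots,\pi_j)$ is bounded on the band, and $U$ is analytic and nowhere zero on a neighbourhood of the closure of its range.
\end{Lemma}

\begin{Lemma}[Projection formula \cite{BDLS}]\label{projform}
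Let $g$ be Lipschitz continuous and subanalytic on an open ball. The ball has a finite partition into subanalytic $C^1$ manifolds $X$ such that $g|_X$ is $C^1$ and $\ip{\xi}{v}=d(g|_X)(x)v$ for all $x\in X$, all $v$ tangent to $X$ at $x$ and all Clarke subgradients $\xi$ of $g$ at $x$.
\end{Lemma}

\subsection{Admissible velocities}

A \emph{curve} is a map $c$ from a neighbourhood of $0\in\R$ to $\R^N$ which is differentiable at $0$. The next definition depends on a parameter $\sigma\in\{0,1\}$, which we omit from the notation. The value $\sigma=1$ will give stability of the iterates, and $\sigma=0$ will give their convergence.

\begin{Def}\label{adm}
Let $\cF$ be a family on $\R^N$ and $K\ge1$. A curve $c$ is \emph{$(\cF,K)$-admissible} if, for every $g\in\cF$, the derivative $\dot g=(g\circ c)'(0)$ exists and
\begin{equation}\label{admineq}
|\dot g-\sigma\Lambda(g(c(0)))|\le K|g(c(0))|.
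\end{equation}
For a family $\cF$ on $\R^{2n}\times\R^n$, $s\in\R^{2n}$ and $x\in\R^n$, we denote by $\cV(\cF,K,s,x)$ the set of velocities $c'(0)$ of the curves $c$ in $\R^n$ such that $c(0)=x$ and $t\mapsto(s,c(t))$ is $(\cF,K)$-admissible.
\end{Def}

\begin{Rem}\label{stay}
(i) The set $\cV(\cF,K,s,x)$ grows with $K$ and shrinks when $\cF$ is enlarged.\\
(ii) If $\chi_X\in\cF$, an admissible curve with $c(0)\in X$ stays in $X$ for small $|t|$, since $\chi_X\circ c$ is continuous at $0$.
\end{Rem}

\section{Algorithm and convergence analysis}\label{sec3}

\subsection{The algorithm}\label{sec:algo}

We analyse the following scheme, which leaves several choices to the user.

\begin{Alg}[General Kaczmarz iteration]\label{algo}
Fix $\xz\in\R^n$ and parameters $\theta\in(0,1]$, $\lambda>0$, $\tau>1$ with
\begin{equation}\label{param}
\lambda<2\kappa,\qquad\text{where }\kappa=1-\frac1{\theta\tau}.
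\end{equation}
For $k=0,1,2,\dots$
\begin{description}
\item[\normalfont\textsc{Step 1}] Select $i_k\in\{1,\dots,m\}$ and $A_k\in J_{i_k}(\xk)$. Set $\rk=F_{i_k}(\xk)-y_{i_k}^\delta$.
\item[\normalfont\textsc{Step 2}] If $\|\rk\|\le\tau\delta$, set $\wk=0$.
\item[\normalfont\textsc{Step 3}] Otherwise select $\wk\in Y_{i_k}$ such that
\begin{equation}\label{stepcond}
\ip{\wk}{\rk}\ge\theta\|\wk\|\|\rk\|,\qquad \|A_k^*\wk\|^2\le\lambda\ip{\wk}{\rk}.
\end{equation}
\item[\normalfont\textsc{Step 4}] Set $\xkk=\xk-A_k^*\wk$.
\end{description}
\end{Alg}

\noindent\emph{Step 1 -- Order of the equations.}
The indices are arbitrary and may depend on the whole past. Mini-batches are included, since a batch of equations of the same type in Assumption \ref{ass} is again an equation of that type, and there are finitely many batches.

\medskip\noindent\emph{Step 2 -- Discrepancy principle.}
Equations which are already satisfied up to the noise are skipped, as proposed in \cite{HLS}. The other iterations are called \emph{active}. We denote by $k_*$ the first $k$ such that $\|F_i(\xk)-y_i^\delta\|\le\tau\delta$ for all $i$, with $k_*=\infty$ if there is none. The sequence is constant from $k_*$ on. For $\delta=0$ the value of $\tau$ is immaterial, so \eqref{param} amounts to $\lambda<2$. For $\theta=\lambda=1$ it reads $\tau>2$.

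\medskip\noindent\emph{Step 3 -- Choice of the step.}
Some of our results require that the steps are not too short, in the sense that for some $\alpha_{\min}>0$
\begin{equation}\label{lower}
\|\wk\|\ge\alpha_{\min}\|\rk\|\quad\text{at every active iteration.}
\end{equation}
If $\|A_k\|\le L$, the following choices satisfy \eqref{stepcond} and \eqref{lower}.
\begin{itemize}
\item Iteration \eqref{LK}: $\wk=\alpha_k\rk$ with $\alpha_{\min}\le\alpha_k\le\lambda/L^2$. Here $\theta=1$.
\item The projective or Polyak steplength \cite{LS,LVLL}: $\wk=\alpha_k\rk$ with $\alpha_k=\lambda\|\rk\|^2/\|A_k^*\rk\|^2$. Here $\theta=1$. For scalar equations and $\lambda=1$ this is the classical nonlinear Kaczmarz method.
\item Steepest descent \cite{DHLS}: $\wk=\alpha_k\rk$ with $\alpha_k=\|A_k^*\rk\|^2/\|A_kA_k^*\rk\|^2$. Here $\theta=\lambda=1$, by the Cauchy--Schwarz inequality.
\item Levenberg--Marquardt \cite{BKL}: $\wk=(A_kA_k^*+\mu_kI)^{-1}\rk$ with $0<\mu_{\min}\le\mu_k\le\mu_{\max}$. Since $\ip{\wk}{\rk}=\|A_k^*\wk\|^2+\mu_k\|\wk\|^2$, we can take $\lambda=1$ and $\theta=\mu_{\min}/(L^2+\mu_{\min})$.
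\end{itemize}
The denominators above do not vanish near $\bar x$; see Remark \ref{welldef}.

\subsection{Convergence analysis}

For a linear system with solution $z$, convergence rests on two properties of the vector $v=x-z$. The derivative maps it to the residual, and the quantities $\ip{v}{x-\hat x}-\frac12\|x-\hat x\|^2$ telescope along any chain of points. The next two statements give substitutes for these properties. For $\sigma=1$ their main terms carry a logarithmic weight, while their error terms do not.

\begin{Lemma}\label{cone}
There exist $R\in(0,1]$, constants $L,M_0\ge1$ and a family $\cF_0$ on $\R^{2n}\times\R^n$ with the following properties. On $\cB=B(\bar x,2R)$ the maps $F_i$ are $L$-Lipschitz, the elements of $J_i(x)$ have norm at most $L$, and $G$ is subanalytic with $G\le1$. Moreover, for $\sigma\in\{0,1\}$, $K\ge1$, $s=(a,b)\in\cB\times\cB$, $x\in\cB$ and $v\in\cV(\cF_0,K,s,x)$,
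\begin{align}
\|v-\sigma\Lambda(x-a)\|&\le M_0K\|x-a\|,\label{cone1}\\
\|Av-\sigma\Lambda(F_i(x)-y_i)\|&\le M_0K\|F_i(x)-y_i\|\qquad\forall i,\ \forall A\in J_i(x).\label{cone2}
\end{align}
\end{Lemma}
\begin{proof}
The proof is given in Appendix \ref{appA}.
\end{proof}

For $v,x,\hat x\in\R^n$ we define
\[
E_K(v;x,\hat x)=\ip{v}{x-\hat x}-\frac\sigma2\,\omega(\|x-\hat x\|)-K\|x-\hat x\|^2.
\]

\begin{Prop}\label{chain}
Let $\sigma\in\{0,1\}$ and let $\cF$ be a family on $\R^{2n}\times\R^n$. There exist $M\ge1$ and a subanalytic function $h:\R^{2n}\to[1,\infty)$ with the following property. Let $N\ge1$ and $p_0,\dots,p_N\in\R^n$, and set
\begin{equation}\label{level}
s=(p_0,p_N),\qquad K=M(1+\sigma\log h(s)).
\end{equation}
Then there are vectors $v_k\in\cV(\cF,K,s,p_k)$, $0\le k<N$, such that
\begin{equation}\label{chainineq}
\sum_{k=0}^{N-1}E_K(v_k;p_k,p_{k+1})\le-\|p_0-p_N\|^2.
\end{equation}
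\end{Prop}
\begin{proof}
The proof, in which the auxiliary points appear, is given in Appendix \ref{appB}.
\end{proof}

Let $S$ be the set of solutions of \eqref{system} in $B(\bar x,R)$; it is compact and subanalytic. For a run of Algorithm \ref{algo} we put
\[
\ek=F_{i_k}(\xk)-y_{i_k},\quad W_k=\ip{\wk}{\ek},\quad d_k=\|\xkk-\xk\|,\quad \varepsilon=1-\frac{\lambda}{2\kappa}\in(0,1).
\]
At an active iteration $\|\rk-\ek\|\le\|\rk\|/\tau$. Hence $\|\ek\|\le2\|\rk\|$, and the first inequality in \eqref{stepcond} gives $W_k\ge\kappa\ip{\wk}{\rk}$. It follows that, at every iteration,
\begin{equation}\label{basic}
W_k\ge\kappa\theta\|\wk\|\|\rk\|\ge\frac{\kappa\theta}2\|\wk\|\|\ek\|,\qquad d_k^2\le2(1-\varepsilon)W_k.
\end{equation}
If \eqref{lower} holds, then at every active iteration
\begin{equation}\label{active}
W_k\ge\kappa\theta\alpha_{\min}\|\rk\|^2\ge c_0\max\{\|\ek\|^2,\delta^2\},\qquad c_0=\kappa\theta\alpha_{\min}/4.
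\end{equation}

\begin{Lemma}\label{onestep}
There is $M_1\ge M_0$ with the following property. Let $\xk\in\cB$, $s\in\cB\times\cB$, $K\ge1$, $v\in\cV(\cF_0,K,s,\xk)$, $z\in S$ and $t=\|\xk-z\|$. Then
\begin{align}
\ip{v}{\xk-\xkk}&\ge(\sigma\log(1/t)-M_1K)W_k,\label{one1}\\
E_K(v;\xk,\xkk)&\ge(\sigma\varepsilon\log(1/t)-M_1K)W_k,\label{one2}
\end{align}
where the right-hand sides are read as $0$ if $W_k=0$.
\end{Lemma}
\begin{proof}
If $W_k=0$, then $d_k=0$ by \eqref{basic} and there is nothing to prove. Otherwise $0<\|\ek\|\le\min\{1,Lt\}$, so $\ell=\log(1/\|\ek\|)$ satisfies $\ell\ge0$ and $\ell\ge\log(1/t)-\log L$. By \eqref{cone2} and \eqref{basic},
\[
\ip{v}{\xk-\xkk}=\ip{A_kv}{\wk}=\sigma\ell W_k+\cO(KW_k),
\]
which gives \eqref{one1}. Next, $d_k\le L\|\wk\|$ and $\log u\le u$ imply, for $d_k>0$,
\[
\omega(d_k)=\ell d_k^2+d_k^2\log\frac{\|\ek\|}{d_k}\le\ell d_k^2+d_k\|\ek\|\le2(1-\varepsilon)\ell W_k+\frac{2L}{\kappa\theta}W_k.
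\]
The final bound also holds for $d_k=0$. Since $Kd_k^2\le2KW_k$, we obtain \eqref{one2}.
\end{proof}

The following proposition replaces the monotonicity of the error which is usually derived from \eqref{TCC}. The dependence of the radius on the solution will be needed for the rates.

\begin{Prop}\label{fejer}
There is a subanalytic function $\varrho:S\to(0,R/10)$ such that, for every $z\in S$, every $\delta\ge0$ and every run of Algorithm \ref{algo} with $\|\xz-z\|\le\varrho(z)$,
\begin{equation}\label{fejerineq}
\|\xk-z\|\le2\|\xz-z\|\quad\forall k,\qquad\sum_{k=0}^\infty W_k\le\frac1\varepsilon\|\xz-z\|^2.
\end{equation}
\end{Prop}
\begin{proof}
Take $\sigma=1$, and let $M$ and $h$ be given by Proposition \ref{chain} for $\cF_0$. Fix an integer $Q\ge12MM_1/\varepsilon$ and define
\[
\varrho(z)=\frac R{10}\exp(-Q)\,h(z,z)^{-Q}.
\]
Let $z\in S$, $s=(z,z)$ and $K=M(1+\log h(s))$. Then $B(z,10\varrho(z))\subset\cB$, and
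\begin{equation}\label{small}
1\le K\le M_1K\le\frac\varepsilon{12}\log(1/t)\qquad\text{for }0<t\le10\varrho(z).
\end{equation}
Put $t_k=\|\xk-z\|$. Whenever $t_k=0$ we have $W_k=d_k=0$, so we may assume $t_0>0$. We argue by induction, supposing that $t_k\le2t_0$ for all $k<N$.

We first derive a rough bound on $t_N$. Let $k<N$ with $t_k>0$. Proposition \ref{chain}, applied to the chain $z,\xk,z$, shows that $\cV(\cF_0,K,s,\xk)$ contains some vector $v$. By \eqref{one1}, \eqref{cone1} and \eqref{small},
\[
\tfrac{11}{12}\log(1/t_k)W_k\le\|v\|d_k\le\tfrac{13}{12}\log(1/t_k)\,t_kd_k.
\]
Therefore
\begin{equation}\label{rough}
W_k\le2t_kd_k.
\end{equation}
Since $d_k^2\le2W_k$, this gives $d_k\le4t_k$. In particular $t_N\le10t_0$, so that $x^{(N)}\in\cB$ and \eqref{small} applies to $t_N$ if it is positive.

Now apply Proposition \ref{chain} to the closed chain $z,\xz,\dots,x^{(N)},z$. We bound each term of \eqref{chainineq} from below. The vector attached to the initial point $z$ vanishes by \eqref{cone1}, so the first term is
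\[
-\tfrac12\omega(t_0)-Kt_0^2\ge-\tfrac7{12}\omega(t_0).
\]
By \eqref{cone1} again, the last term is at least
\[
\omega(t_N)-M_1Kt_N^2-\tfrac12\omega(t_N)-Kt_N^2\ge\tfrac13\omega(t_N).
\]
From \eqref{small} we have $\log(1/t_0)\ge12$, hence $\log(1/(2t_0))\ge\frac7{11}\log(1/t_0)$. By \eqref{one2}, the term of the link from $\xk$ to $\xkk$ is thus at least
\[
\tfrac{11}{12}\varepsilon\log(1/(2t_0))W_k\ge\tfrac7{12}\varepsilon\log(1/t_0)W_k.
\]
The sum of all terms is nonpositive, and so
\[
\tfrac13\omega(t_N)+\tfrac7{12}\varepsilon\log(1/t_0)\sum_{k<N}W_k\le\tfrac7{12}\omega(t_0).
\]
This yields $\sum_{k<N}W_k\le t_0^2/\varepsilon$ and $\omega(t_N)\le\frac74\omega(t_0)\le\omega(2t_0)$. As $\omega$ is strictly increasing on $[0,10\varrho(z)]$, we get $t_N\le2t_0$, which completes the induction.
\end{proof}

\begin{Rem}\label{welldef}
In the setting of Proposition \ref{fejer}, $A_k^*\rk\ne0$ at every active iteration. Otherwise the choice $\wk=\rk$ would satisfy \eqref{stepcond} and give $d_k=0<W_k$, contrary to \eqref{rough}.
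\end{Rem}

We can now prove the main result. From here on, $\varrho_0$ is a fixed number in $(0,\varrho(\bar x)/2]$. It does not depend on the noise or on the selections made in Steps 1 and 3.

\begin{Thm}\label{main}
Let Assumption \ref{ass} hold, let $\delta\ge0$, and consider any run of Algorithm \ref{algo} with $\|\xz-\bar x\|\le\varrho_0$. Then $\|\xk-\bar x\|\le2\|\xz-\bar x\|$ for all $k$, and $\xk$ converges to a point $x^*$. If in addition \eqref{lower} holds and every index is selected infinitely often, then
\begin{itemize}
\item[(i)] for $\delta=0$, the limit $x^*$ solves \eqref{system};
\item[(ii)] for $\delta>0$, the index $k_*$ is finite and $x^*=x^{(k_*)}$.
\end{itemize}
\end{Thm}
\begin{proof}
Proposition \ref{fejer} with $z=\bar x$ gives the bound on the iterates and $\sum_kW_k<\infty$. In particular all iterates lie in $\cB$.

For $k<l$, apply Proposition \ref{chain} with $\sigma=0$ and $\cF=\cF_0$ to the chain $\xk,\dots,x^{(l)}$. For $\sigma=0$ the number $K$ in \eqref{level} does not depend on the chain. Combining \eqref{chainineq} with \eqref{one2} and setting $M_2=M_1K$, we obtain
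\begin{equation}\label{displ}
\|x^{(l)}-\xk\|^2\le M_2\sum_{j=k}^{l-1}W_j.
\end{equation}
Hence the iterates form a Cauchy sequence.

Assume now the additional hypotheses. If $\delta=0$, then $\ek=0$ at skipped iterations, and \eqref{active} gives $\ek\to0$. Passing to the limit along the iterations with $i_k=i$, we get $F_i(x^*)=y_i$. If $\delta>0$, then \eqref{active} shows that only finitely many iterations are active. After the last of them the iterate does not change, and every equation passes the test of Step 2.
\end{proof}

\begin{Cor}\label{cluster}
If a run of Algorithm \ref{algo}, started anywhere, has $\bar x$ as a limit point, then it converges to $\bar x$.
\end{Cor}
\begin{proof}
Every tail of a run is a run. Apply the bound of Theorem \ref{main} to tails starting arbitrarily close to $\bar x$.
\end{proof}

The next corollary says that \eqref{LK}, combined with Step 2, is a regularization method.

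\begin{Cor}\label{regul}
Assume that the $F_i$ are also $C^1$, and fix $\xz\in B(\bar x,\varrho_0)$. Fix indices $i_k$ which take every value infinitely often, and steplengths $\alpha_k\ge\alpha_{\min}>0$ with $\alpha_k\|F_{i_k}'(x)\|^2\le\lambda$ on $B(\bar x,2\varrho_0)$. Let $x_\delta^{(k)}$ be the iterates obtained with $\wk=\alpha_k\rk$ in Step 3 and noise level $\delta$, and let $x^*$ be the solution to which $x_0^{(k)}$ converges. Then the final iterate $x_\delta^{(k_*)}$ tends to $x^*$ as $\delta\to0$.
\end{Cor}
\begin{proof}
Skipping the $k$-th step changes its outcome by at most $\alpha_kL\tau\delta$. By induction and continuity, $x_\delta^{(k)}\to x_0^{(k)}$ as $\delta\to0$, for each $k$. Let $k$ be so large that $\|x_0^{(k)}-x^*\|<\varrho(x^*)$. For small $\delta$, Proposition \ref{fejer} with $z=x^*$ applies to the tail starting at $x_\delta^{(k)}$, whose limit is $x_\delta^{(k_*)}$. Hence $\limsup_{\delta\to0}\|x_\delta^{(k_*)}-x^*\|\le2\|x_0^{(k)}-x^*\|$. Let $k\to\infty$.
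\end{proof}

\subsection{Convergence rate analysis}\label{sec:rate}

We first show that the residual at the current iterate controls the whole remainder of the run. Set $T_k=\sum_{j\ge k}W_j$.

\begin{Thm}\label{tail}
There exist $C>0$ and $\gamma\in(0,1]$ such that, for every $\delta\ge0$, every run with $\|\xz-\bar x\|\le\varrho_0$ and every $k$,
\begin{equation}\label{tailineq}
\|\xk-x^*\|^2\le M_2T_k\le CG(\xk)^{2\gamma},\qquad\dist(\xk,S)\le CG(\xk)^\gamma.
\end{equation}
In particular, $\dist(x^{(k_*)},S)=\cO(\delta^\gamma)$ whenever $k_*<\infty$. If $\|x-\bar x\|=\cO(G(x)^{\gamma_0})$ on $B(\bar x,2\varrho_0)$ for some $\gamma_0\in(0,1]$, one can take $\gamma=\gamma_0$.
\end{Thm}
\begin{proof}
The first inequality follows from \eqref{displ}. For $x\in B(\bar x,R)$ define
\[
\Delta(x)=\inf\bigl(\{1\}\cup\{\|x-z\|:z\in S,\ \|x-z\|\le\varrho(z)\}\bigr).
\]
For $x=\xk$ the point $z=\bar x$ is eligible, so $\dist(\xk,S)\le\Delta(\xk)\le\|\xk-\bar x\|<1$. Applying Proposition \ref{fejer} to the tail starting at $\xk$, with every eligible $z$, we get $T_k\le\Delta(\xk)^2/\varepsilon$. This proves the last assertion, and reduces \eqref{tailineq} to the bound $\Delta=\cO(G^\gamma)$.

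The function $\Delta$ is subanalytic because $\varrho$ is. Hence so is
\[
\Delta^*(t)=\sup\{\Delta(x):x\in B(\bar x,R),\ G(x)\le t\}\in[0,1],\qquad t\ge0.
\]
Any sequence in $B(\bar x,R)$ along which $G\to0$ has a subsequence $p_j$ converging to some $z\in S$, and $\Delta(p_j)\le\|p_j-z\|$ for large $j$. Thus $\Delta^*(t)\to0=\Delta^*(0)$ as $t\to0$. It follows that $\Delta^*(t)=\cO(t^\gamma)$ on $[0,\infty)$ for some $\gamma\in(0,1]$, as required. Finally, $G(x^{(k_*)})\le(\tau+1)\delta$.
\end{proof}

\begin{Thm}\label{rates}
Suppose that $\|\xz-\bar x\|\le\varrho_0$ and that \eqref{lower} holds, and let $\gamma$ be as in Theorem \ref{tail}. Put $\varphi(k)=k^{-\gamma/(1-\gamma)}$ if $\gamma<1$, and $\varphi(k)=\exp(-ck)$ with a suitable $c>0$ if $\gamma=1$. The following estimates hold for $k\ge1$, uniformly in $\delta\ge0$.
\begin{itemize}
\item[(i)] If, for some $P$, every index occurs in any $P$ consecutive iterations, then
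\[
\|\xk-x^*\|^2=\cO(\varphi(k)).
\]
Moreover, for $0<\delta\le1/2$ we have $k_*=\cO(\delta^{-2(1-\gamma)})$ if $\gamma<1$, and $k_*=\cO(\log(1/\delta))$ if $\gamma=1$.
\item[(ii)] If the selections are random and, conditionally on the past, every index has probability at least $p_{\min}>0$, then
\[
\E\|\xk-x^*\|^2=\cO(\varphi(k)).
\]
\end{itemize}
\end{Thm}
\begin{proof}
We use a standard recursion (compare \cite{AB}). Let $u_j\ge0$ satisfy
\begin{equation}\label{rec}
u_j-u_{j+1}\ge c_1u_j^{1/\gamma}
\end{equation}
with $c_1>0$. If $\gamma=1$, then $u_j$ decreases geometrically. If $\gamma<1$ and $q=(1-\gamma)/\gamma$, convexity gives $u_{j+1}^{-q}-u_j^{-q}\ge qu_j^{-q-1}(u_j-u_{j+1})\ge qc_1$ as long as $u_{j+1}>0$. Hence $u_j\le(qc_1j)^{-1/q}$.

(i) Let $k<k_*$. At least one of the iterations $k,\dots,k+P-1$ is active, since otherwise every equation would pass the test of Step 2 at $\xk$. By \eqref{active},
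\begin{equation}\label{window}
T_k-T_{k+P}\ge c_0\delta^2.
\end{equation}
Given $i$, choose $l$ among these iterations with $i_l=i$. We have $\|e^{(l)}\|\le\sqrt{W_l/c_0}$ if $l$ is active, and $\|e^{(l)}\|\le(\tau+1)\delta$ otherwise. By \eqref{displ} and \eqref{window},
\[
\|F_i(\xk)-y_i\|\le\|e^{(l)}\|+L\|x^{(l)}-\xk\|=\cO\bigl(\sqrt{T_k-T_{k+P}}\bigr).
\]
Theorem \ref{tail} now gives $T_k=\cO((T_k-T_{k+P})^\gamma)$. This also holds for $k\ge k_*$, where $T_k=0$. Thus $u_j=T_{jP}$ satisfies \eqref{rec}, and the bound on the iterates follows from \eqref{tailineq} and the monotonicity of $T_k$.

If $k_*\ge2jP$, then \eqref{window} gives $u_j\ge u_j-u_{2j}\ge c_0j\delta^2$. For $\gamma<1$ this forces $j^{1/(1-\gamma)}=\cO(\delta^{-2})$, and for $\gamma=1$ it forces $j=\cO(\log(1/\delta))$. This proves the bounds on $k_*$.

(ii) Let $\E_k$ denote the expectation conditional on the past, including $\xk$. On the event $k<k_*$, let $i$ maximize $\|F_i(\xk)-y_i^\delta\|$. The maximum exceeds $\tau\delta$, and is therefore at least $G(\xk)/2$. By the first inequality in \eqref{active}, $\E_kW_k\ge p_{\min}c_0G(\xk)^2$. Since \eqref{tailineq} holds for every realization, we get $T_k=\cO((\E_kW_k)^\gamma)$, and this is trivially true on the event $k\ge k_*$. By Jensen's inequality, $u_k=\E T_k$ satisfies \eqref{rec}. We conclude by \eqref{tailineq}.
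\end{proof}

\section{Applications and examples}\label{sec4}

\subsection{Coefficient identification from boundary data}

Consider electrical impedance tomography on a bounded Lipschitz domain $\Omega$. Let the conductivity $a(x)\in L^\infty(\Omega)$ depend analytically on $x\in\R^n$, for instance through the coefficients of a finite expansion, and let $a(\bar x)$ have a positive lower bound. For $i=1,\dots,m$, let $F_i(x)$ be the boundary voltage produced by the $i$-th current pattern, observed in $L^2$ on a part of $\partial\Omega$.

The operator defined by the form $\int_\Omega a(x)\nabla u\cdot\nabla u'$ on the mean-zero functions in $H^1(\Omega)$ is analytic in $x$ and invertible near $\bar x$. Its inverse is analytic as well, so Assumption \ref{ass}(a) holds. The theorems of Section \ref{sec3} therefore apply to all the methods listed in Section \ref{sec:algo}, for any choice of current patterns. Neither the measurements nor their linearization need to determine $x$.

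\subsection{Stochastic gradient descent in the interpolation regime}

Our results are not limited to least squares losses.

\begin{Cor}\label{sgd}
Let $f_1,\dots,f_m$ be subanalytic (for example analytic) near $\bar x$, with $L_0$-Lipschitz gradients, and let $\bar x$ be a local minimizer of each of them. Let $0<\alpha<2/L_0$. For every $\xz$ in some neighbourhood of $\bar x$ and every sequence of indices, the iterates
\[
\xkk=\xk-\alpha\nabla f_{i_k}(\xk)
\]
stay in $B(\bar x,2\|\xz-\bar x\|)$ and converge, and
\[
\sum_k\bigl(f_{i_k}(\xk)-f_{i_k}(\bar x)\bigr)=\cO(\|\xz-\bar x\|^2).
\]
If every index occurs infinitely often, the limit is a common local minimizer. The rates of Theorem \ref{rates} hold for cyclic, reshuffled and independent uniform sampling.
\end{Cor}
\begin{proof}
Put $F_i=\sqrt{2(f_i-f_i(\bar x))}$ and $y_i=0$. For $x$ near $\bar x$, the descent lemma gives
\[
f_i(\bar x)\le f_i\bigl(x-\nabla f_i(x)/L_0\bigr)\le f_i(x)-\frac{\|\nabla f_i(x)\|^2}{2L_0},
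\]
that is, $\|\nabla f_i\|\le\sqrt{L_0}F_i$. Where $F_i>0$ we have $\nabla F_i=\nabla f_i/F_i$, so $F_i$ is $\sqrt{L_0}$-Lipschitz near $\bar x$ and satisfies Assumption \ref{ass}(b). Where $F_i=0$ we have $\nabla f_i=0$. The iteration is thus Algorithm \ref{algo} with $\delta=0$, $\wk=\alpha\rk$, $\theta=1$, $\lambda=\alpha L_0$ and $\tau$ large. Finally, $W_k=2\alpha(f_{i_k}(\xk)-f_{i_k}(\bar x))$.
\end{proof}

The bound $2/L_0$ is optimal, as a single quadratic shows. Networks with ReLU activations and squared loss fall under Assumption \ref{ass}(b). The only properties of Clarke subgradients that we use are local boundedness and Lemma \ref{projform}. Both hold for the subanalytic conservative fields produced by backpropagation \cite{BP}, so these may be used instead.

\subsection{Sharpness of the results}

\begin{Ex}[The rate is attained and the length is infinite]\label{ex1}
For an integer $p\ge2$, consider on $\R^2$ the equations
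\[
F_1(u,\xi)=\xi-u^p=0,\qquad F_2(u,\xi)=\xi+u^p=0.
\]
Condition \eqref{TCC} fails for $F_1$ at $x=(u,u^p)$ and $z=0$. The total loss $f=F_1^2+F_2^2=2(\xi^2+u^{2p})$ violates the PL inequality $\|\nabla f\|^2\ge cf$ along $\xi=0$. A step \eqref{LK} from $(u,0)$ with steplength $\alpha$ leads to $(u-\alpha pu^{2p-1},\pm\alpha u^p)$. For either index it multiplies $f$ by a factor tending to $1+\alpha^2$ as $u\to0$.

Now take $\alpha_k=1$, the cyclic order and $\xz=(u_0,0)$ with $u_0>0$ small. Writing $\xk=(u_k,\xi_k)$, we have $\xi_{k+1}=(-1)^ku_k^p$, $u_1=u_0-pu_0^{2p-1}$ and
\[
u_{k+1}=u_k-pu_k^{p-1}(u_{k-1}^p+u_k^p),\qquad k\ge1.
\]
By induction $u_k/2\le u_{k+1}<u_k$. It follows that $u_k\to0$, $u_{k+1}/u_k\to1$ and $u_{k+1}^{2-2p}-u_k^{2-2p}\to4p(p-1)$. Hence $u_k$ is of exact order $k^{-1/(2p-2)}$. Since $G=|\xi|+|u|^p$, Theorem \ref{tail} holds with $\gamma=1/p$, and this is precisely the rate for the iterates in Theorem \ref{rates}(i). On the other hand $d_k\ge u_k^p$ and $p/(2p-2)\le1$, so $\sum_kd_k=\infty$.
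\end{Ex}

\begin{Ex}[Infinitely many equations]
Let $F(u,\xi)=\xi-u^2$, and consider the equations $F(Ox)=0$ for all rotations $O$. They have the common solution $0$. At a point $x=(u,\frac32u^2)$ we have $F(x)=u^2/2$ and $\ip{x}{\nabla F(x)}=-u^2/2$, so
\[
\|x-\alpha F(x)\nabla F(x)\|^2\ge\|x\|^2+\alpha u^4/2.
\]
Every nonzero point can be rotated onto this parabola, and $|u|$ is an increasing function of its norm. Selecting the equation accordingly at each step, we obtain an unbounded sequence from every $\xz\ne0$, for every constant $\alpha>0$. The same computation shows that, even for one equation, the distance to a solution need not decrease.
\end{Ex}

\begin{Ex}[Infinitely many unknowns, or smooth equations]
The quadratic map $F:\ell^2\to\ell^2$ given by $F(x)_j=x_j^2-2x_j/j$ vanishes at $0$. At the point whose only nonzero entry is $x_j=1/j$, we have $F(x)\ne0$ and $F'(x)^*F(x)=0$. Thus \eqref{LK} stalls at non-solutions arbitrarily close to $0$. The same happens on $\R$ for the $C^\infty$ function $F(x)=\exp(-x^{-2})(2+\sin x^{-4})$, $F(0)=0$.
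\end{Ex}

\section{Conclusions}\label{sec5}

For analytic or Lipschitz subanalytic systems with finitely many equations and unknowns, Kaczmarz and stochastic gradient methods converge locally in any order, under the steplength restrictions of the linear theory. With noisy data they terminate under the discrepancy principle at a distance $\cO(\delta^\gamma)$ from the solution set. The tangential cone condition is replaced by the logarithmic relation \eqref{cone2}, which can always be satisfied, and by the chain inequality \eqref{chainineq}. The results are local, and the proof gives no explicit value for the radius $\varrho_0$ or, at non-isolated solutions, for the exponent $\gamma$. Estimating these quantities for specific problems remains open.

\appendix

\section{Proof of Lemma \ref{cone}}\label{appA}

The assertions on $L$ and $G$ hold for all small $R$. The functions of $x$ introduced below are restricted to a closed ball slightly larger than $\cB$, extended by zero, and regarded as functions of $(s,x)$.

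We first put in $\cF_0$ the coordinates of $x-a$, where $s=(a,b)$. Then \eqref{cone1} follows from \eqref{admineq} and \eqref{log2}. In particular $v=\cO(K)$, since $\cB$ is bounded. We now add further functions for each $i$.

\medskip\noindent\emph{Case (b).}
We add the components $g$ of $F_i-y_i$, and the functions $\chi_X$ for the manifolds given by Lemma \ref{projform} for these components. By Remark \ref{stay}, an admissible curve stays in the manifold containing $x$. Its velocity $v$ is therefore tangent to that manifold, and $\dot g=\ip{\xi}{v}$ for every Clarke subgradient $\xi$ of $g$ at $x$. So the entries of $Av$ are the numbers $\dot g$, and \eqref{cone2} follows from \eqref{admineq} and \eqref{log2}.

\medskip\noindent\emph{Case (a).}
For $w\in Y_i$ let $\phi_w=\ip{F_i-y_i}{w}$. The ring of germs of real analytic functions at $\bar x$ is Noetherian. Hence the ideal generated by all the $\phi_w$ is generated by finitely many of them, say $\phi_{w_1},\dots,\phi_{w_N}$. After scaling the $w_l$, the map $\Phi=(\phi_{w_1},\dots,\phi_{w_N})$ satisfies $\|\Phi\|\le\|F_i-y_i\|$. We add its components to $\cF_0$.

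For large integers $j$, let $Y^j$ be the set of $w\in Y_i$ such that $\phi_w=\ip{\Psi}{\Phi}$ on the open ball of centre $\bar x$ and radius $1/j$, for some $C^1$ map $\Psi$ with $\|\Psi\|\le j$, $\|\Psi'\|\le j$ and $\Psi'$ $j$-Lipschitz. These sets are convex and symmetric, they cover $Y_i$, and they are closed by the Arzel\`a--Ascoli theorem. By Baire's theorem one of them has an interior point, and so contains a ball centred at $0$. After decreasing $R$, we thus have for every unit vector $w$ a representation
\[
\phi_w=\ip{\Psi_w}{\Phi}\quad\text{near }\cB,\qquad \Psi_w=\cO(1),\quad\Psi_w'=\cO(1),
\]
with constants independent of $w$.

Let $\rho=\|F_i(x)-y_i\|$ and suppose $\rho>0$. By \eqref{admineq}, \eqref{log2} and \eqref{log1}, we have $\Phi'(x)v=\sigma\log(1/\rho)\Phi(x)+\cO(K\rho)$. Therefore
\[
\ip{F_i'(x)v}{w}=\ip{\Psi_w(x)}{\Phi'(x)v}+\ip{\Psi_w'(x)v}{\Phi(x)}=\sigma\log(1/\rho)\phi_w(x)+\cO(K\rho).
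\]
Since this holds for all unit vectors $w$, we obtain \eqref{cone2}. If $\rho=0$, then $\Phi(x)=0$, and $\Phi'(x)v=0$ by \eqref{admineq}. The first equality above then gives $F_i'(x)v=0$. \qed

\section{Proof of Proposition \ref{chain}}\label{appB}

Fix $\sigma\in\{0,1\}$. We need two lemmas. The first carries an admissible velocity from one point to any other.

\begin{Lemma}\label{transport}
For every family $\cF$ on $\R^{2n}\times\R^n$ there are a family $\cF'$ and $C_1\ge1$ with the following property. For all $s,x,\hat x$, $K\ge1$ and $v\in\cV(\cF',K,s,x)$, there is $\hat v\in\cV(\cF,C_1K,s,\hat x)$ such that
\[
\|\hat v-v-\sigma\Lambda(\hat x-x)\|\le C_1K\|\hat x-x\|.
\]
\end{Lemma}
\begin{proof}
We first prove a lifting property. Given a family $\cG$ on $\R^N\times\R$, there are a family $\cG'$ on $\R^N$ and $C\ge1$ such that, for every $(\cG',K)$-admissible curve $c$ and every $\xi\in\R$, there is a real curve $\hat c$ with $\hat c(0)=\xi$ for which $(c,\hat c)$ is $(\cG,CK)$-admissible.

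Apply Lemma \ref{prep} to $\cG$. Let $\cG'$ consist of all the functions $\chi_D$, $\beta$, $\beta^\pm$ (when finite), $\zeta$ and $a_l$ which occur there, together with the functions $u\mapsto g(u,\beta(u))$ for all $g\in\cG$ and all graphs. Put $u=c(0)$. By Remark \ref{stay}, $c$ stays in the base $D$ of the piece containing $(u,\xi)$. If this piece is a graph, then $\hat c=\beta\circ c$ has the required property.

If the piece is a band, put $\xi_0=\xi-\zeta(u)\ne0$ and
\[
\hat c(t)=\zeta(c(t))+\xi_0+t\sigma\Lambda(\xi_0).
\]
The curve $(c,\hat c)$ stays in the band for small $|t|$, because $\hat c$ and $\beta^\pm\circ c$ are continuous at $0$. Along it, the monomials in \eqref{prepared} satisfy
\[
\dot\pi_l=\dot a_l|\xi_0|^{q_l}+\sigma q_l\pi_l\log(1/|\xi_0|),\qquad
\Lambda(\pi_l)=\Lambda(a_l)|\xi_0|^{q_l}+q_l\pi_l\log(1/|\xi_0|),
\]
where all functions are evaluated at $t=0$. Hence $|\dot\pi_l-\sigma\Lambda(\pi_l)|\le K|\pi_l|$. For $l\ge1$ the $\pi_l$ are bounded, so $\dot\pi_l=\cO(K)$ and $\dot U=\cO(K)$. Since $|U|$ is bounded above and away from zero,
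\[
\dot g-\sigma\Lambda(g)=(\dot\pi_0-\sigma\Lambda(\pi_0))U+\pi_0\dot U+\sigma g\log|U|=\cO(K|g|).
\]
This proves the lifting property.

Now consider, in the variables $(s,x,\hat x)$, the family formed by the coordinates of $\hat x-x$ and by the functions $g(s,\hat x)$, $g\in\cF$. Applying the lifting property once for each coordinate of $\hat x$, we obtain a family $\cF'$ in the variables $(s,x)$. An $(\cF',K)$-admissible curve $(s,c)$ with $c(0)=x$ and $c'(0)=v$ lifts to a curve $(s,c,\hat c)$ with $\hat c(0)=\hat x$, which is admissible for the former family with constant $\cO(K)$. The vector $\hat v=\hat c'(0)$ satisfies the claim, by \eqref{log2}.
\end{proof}

To set up the induction, call \emph{frame} a subanalytic set $X\subset\R^{2n}\times\R^n$ whose fibre over each $s=(a,b)$ is closed and contains $a$ and $b$. For $1\le\nu\le n$, call \emph{$\nu$-sheet} a subanalytic set $\Gamma\subset\R^{2n}\times\R^n$ with the following property. In some orthogonal coordinates $x=(x',x'')\in\R^\nu\times\R^{n-\nu}$, independent of $s$, each $\Gamma_s$ is the graph of a $C^1$ map $\psi_s$ on an open, possibly empty, set $\Omega_s\subset\R^\nu$, with $\|D\psi_s\|\le1/2$.

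A subanalytic set $X$ with fibres of dimension at most $\nu$ is the union of finitely many $\nu$-sheets and of a set with fibres of dimension less than $\nu$. This is well known (compare \cite{Kur}), and we recall the argument. The points $(s,x)$ such that $X_s$ is a $\nu$-dimensional $C^1$ manifold near $x$ form a subanalytic set, whose complement in $X$ has fibres of dimension less than $\nu$. By compactness of the Grassmannian, there are finitely many orthogonal coordinate systems such that every $\nu$-plane is, in one of them, the graph of a linear map of norm less than $1/2$. Partition the manifold points accordingly, using the tangent plane of the fibre. Then decompose each part into $C^1$ cells in its coordinates $(s,x',x'')$. If a cell has $\nu$-dimensional fibres, the projection to $x'$ is a local diffeomorphism on each of them, so they are graphs over open sets and the cell is a $\nu$-sheet.

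The \emph{rank} of a frame $X$ is the pair $(\nu,r)$ defined as follows. The number $\nu$ is the largest dimension of a fibre. If $\nu=0$, then $r=0$. Otherwise $r$ is the least number of $\nu$-sheets in a decomposition as above. Ranks are ordered lexicographically.

The second lemma shows that, away from a frame of lower rank, there is room to modify an admissible velocity so as to decrease $E_K$.

\begin{Lemma}\label{peel}
Let $X$ be a frame of rank $(\nu,r)$ with $\nu\ge1$, and let $\cF$ be a family. There are a frame $Z\subset X$ of lower rank, a family $\cF_1\supset\cF$ and $C_2\ge3$ with the following property. For all $s$, $K\ge1$, $H\ge0$, $x,\hat x\in X_s$ and $v\in\cV(\cF_1,K,s,x)$, there is $\tilde v\in\cV(\cF,K+C_2H,s,x)$ such that
\begin{equation}\label{gain}
E_{K+C_2H}(\tilde v;x,\hat x)\le E_K(v;x,\hat x)-H\bigl(\dist(x,Z_s)+\|x-\hat x\|\bigr)\|x-\hat x\|.
\end{equation}
\end{Lemma}
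\begin{proof}
Let $\Gamma^1,\dots,\Gamma^r\subset X$ be the sheets of a minimal decomposition. We work in the coordinates of $\Gamma=\Gamma^r$ and put $\cF_1=\cF\cup\{\chi_\Gamma\}$. For $g\in\cF$, let $g_s(x')=g(s,x',\psi_s(x'))$ on $\Omega_s$, extended by zero.

We first construct a subanalytic set $\Sigma\subset\R^{2n}\times\R^\nu$, with closed fibres of dimension less than $\nu$, such that the $g_s$ are $C^1$ outside $\Sigma_s$ and
\begin{equation}\label{gradbound}
t\|\nabla g_s(x')\|\le C|g_s(x')|
\end{equation}
whenever the open ball of centre $x'$ and radius $t>0$ does not meet $\Sigma_s$. For each $l\le\nu$, apply Lemma \ref{prep} to the functions $(s,x')\mapsto g_s(x')$, with $x'_l$ as the last variable. Collect the graphs of the partition and the graphs of the centres. Their fibres over $s$ meet each line parallel to the $l$-th axis in a finite set, and so have dimension less than $\nu$. Let $\Sigma_s$ be the closure of the union of all these fibres and of the set of points near which some $g_s$ is not $C^1$. If the above ball misses $\Sigma_s$, then for each $l$ the point $(s,x')$ lies in a band, whose centre satisfies $|x'_l-\zeta|\ge t$. Differentiating \eqref{prepared} gives
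\[
(x'_l-\zeta)\,\partial_lg_s=g_s\Bigl(q_0+\sum_{j\ge1}q_j\pi_j\frac{\partial_jU}{U}\Bigr)=\cO(|g_s|),
\]
and \eqref{gradbound} follows.

Let $\Gamma_s^\circ$ be the graph of $\psi_s$ over the open set $\Omega_s^\circ=\Omega_s\setminus\Sigma_s$. For $s=(a,b)$, let $Z_s$ be the closure of
\[
\Gamma_s^1\cup\dots\cup\Gamma_s^{r-1}\cup(X_s\setminus\Gamma_s^\circ)\cup\{a,b\}.
\]
Then $Z\subset X$ is a frame. The part of $Z_s$ outside the first $r-1$ sheets has dimension less than $\nu$, so $Z$ has lower rank than $X$.

Put $\rho=\dist(x,Z_s)$ and $d=\|x-\hat x\|$. If $d=0$ or $d\ge\rho/2$, then $(\rho+d)d\le3d^2$ and we take $\tilde v=v$. Suppose therefore that $0<d<\rho/2$. Then $x$ and $\hat x$ lie outside $Z_s$, and hence in $\Gamma_s^\circ$.

The open ball of centre $x'$ and radius $\rho/2$ is contained in $\Omega_s^\circ$. Otherwise, let $x'_*$ be a point outside $\Omega_s^\circ$ nearest to $x'$. The map $\psi_s$ is $\frac12$-Lipschitz on the segment $[x',x'_*)$, so its graph has a limit point over $x'_*$. As $X_s$ is closed, this point belongs to $X_s\setminus\Gamma_s^\circ\subset Z_s$. Its distance from $x$ is at most $\frac32\|x'_*-x'\|<\rho$, a contradiction.

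Consequently $\|x''-\hat x''\|\le\frac12\|x'-\hat x'\|$, and \eqref{gradbound} holds with $t=\rho/2$. Let
\[
u'=\frac{x'-\hat x'}{\|x'-\hat x'\|},\qquad u=(u',D\psi_s(x')u'),\qquad\tilde v=v-2H\rho u.
\]
We have $\ip{u}{x-\hat x}\ge\frac34\|x'-\hat x'\|\ge d/2$, which gives \eqref{gain}.

It remains to check that $\tilde v$ is admissible. The curve defining $v$ stays in $\Gamma_s$, so $v=(v',D\psi_s(x')v')$ and $\dot g=\ip{\nabla g_s(x')}{v'}$ along it. The curve $t\mapsto(x'+t\tilde v',\psi_s(x'+t\tilde v'))$ has velocity $\tilde v$. Passing to this curve changes $\dot g$ by at most $2H\rho\|\nabla g_s(x')\|\le4CH|g(s,x)|$. We may thus take $C_2=\max\{3,4C\}$.
\end{proof}

We now prove the following claim by induction on the rank of a frame $X$: \emph{for every family $\cF$, the conclusion of Proposition \ref{chain} holds for all chains $p_0,\dots,p_N$ contained in $X_s$, where $s=(p_0,p_N)$.} The proposition is the case $X=\R^{2n}\times\R^n$. In the rest of the proof $d_k=\|p_{k+1}-p_k\|$.

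\medskip\noindent\emph{Finite fibres.}
Let $\nu=0$ and let $M$ bound the cardinality of the fibres. Let $h(s)$ be the maximum of $1$ and of the numbers $|t|$ and $1/|t|$, where $t$ runs through the nonzero values among $g(s,x)$ and $\|x-\hat x\|$, for $g\in\cF$ and $x,\hat x\in X_s$. The function $h$ is subanalytic. With $K$ as in \eqref{level}, constant curves in $X_s$ are admissible, so we may take $v_k=0$. Then
\[
E_K(0;p_k,p_{k+1})\le\Bigl(\frac\sigma2\log h(s)-K\Bigr)d_k^2\le-Md_k^2.
\]
Erasing loops from the chain, we can join $p_0$ to $p_N$ by fewer than $M$ of its links. The Cauchy--Schwarz inequality gives $\|p_0-p_N\|^2\le M\sum_kd_k^2$, and \eqref{chainineq} follows.

\medskip\noindent\emph{The auxiliary points.}
Let $\nu\ge1$. Take $Z$, $\cF_1$ and $C_2$ from Lemma \ref{peel}. Put $\cF_2=\cF_1\cup\{\chi_Z\}$, and take $\cF'$ and $C_1$ from Lemma \ref{transport} applied to $\cF_2$. The induction hypothesis for $Z$ and $\cF'$ provides $M'$ and $h$. All these objects are independent of the chain. Given a chain in $X_s$, set $K'=M'(1+\sigma\log h(s))$.

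We cut the chain into blocks. Let $k_0=0$, and write $\rho_j=\dist(p_{k_j},Z_s)$. If $k_j<N$, let $k_{j+1}$ be the smallest index greater than $k_j$ for which
\[
\ell_j:=\sum_{k=k_j}^{k_{j+1}-1}d_k\ge\frac{\rho_j}2.
\]
Such an index exists because $p_N\in Z_s$. The procedure ends with $k_J=N$ for some $J$. By minimality, $\dist(p_k,Z_s)\ge\rho_j/2$ for $k_j\le k<k_{j+1}$, and the last link of the block has length at least $\ell_j-\rho_j/2\ge0$. Hence
\begin{equation}\label{blockgain}
\sum_{k=k_j}^{k_{j+1}-1}\bigl(\dist(p_k,Z_s)+d_k\bigr)d_k\ge\frac{\rho_j}2\ell_j+\Bigl(\ell_j-\frac{\rho_j}2\Bigr)^2\ge\frac34\ell_j^2.
\end{equation}

Let $z_j$ be a point of $Z_s$ nearest to $p_{k_j}$, and put $n_j=p_{k_j}-z_j$. Then $z_0=p_0$, $z_J=p_N$, and
\begin{equation}\label{sizes}
\|p_k-z_j\|\le3\ell_j\ \ (k_j\le k\le k_{j+1}),\qquad\rho_j,\rho_{j+1}\le3\ell_j,\qquad\|z_{j+1}-z_j\|\le6\ell_j.
\end{equation}
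A curve through $z_j$ which is admissible for $\cF_2$ stays in $Z_s$, and its squared distance from $p_{k_j}$ is minimal at $t=0$. This gives the optimality condition
\begin{equation}\label{normal}
\ip{v}{n_j}=0\qquad\text{for all }K\ge1\text{ and }v\in\cV(\cF_2,K,s,z_j).
\end{equation}
The chain $z_0,\dots,z_J$ lies in $Z_s$ and has the same endpoints as the original one. By the induction hypothesis there are $u_j\in\cV(\cF',K',s,z_j)$ with
\begin{equation}\label{IH}
\sum_{j<J}E_{K'}(u_j;z_j,z_{j+1})\le-\|p_0-p_N\|^2.
\end{equation}

\medskip\noindent\emph{Return to the original chain.}
For $k_j\le k<k_{j+1}$, let $v_k\in\cV(\cF_2,C_1K',s,p_k)$ be obtained from $u_j$ by Lemma \ref{transport}. We claim that
\begin{equation}\label{block}
\sum_{k=k_j}^{k_{j+1}-1}E_{C_1K'}(v_k;p_k,p_{k+1})\le E_{K'}(u_j;z_j,z_{j+1})+\frac\sigma2\bigl(\omega(\rho_j)-\omega(\rho_{j+1})\bigr)+C_3K'\ell_j^2,
\end{equation}
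where $C_3$ depends only on $C_1$. If $\ell_j=0$, all terms vanish by \eqref{sizes}. Otherwise put $\mu=\sigma\log(1/\ell_j)$ and $q=z_{j+1}-z_j$. By \eqref{log1} and \eqref{sizes},
\[
v_k=u_j+\mu(p_k-z_j)+\cO(K'\ell_j).
\]
We also have $\sigma\omega(d_k)\ge\mu d_k^2$, because $d_k\le\ell_j$, and
\[
\ip{p_k-z_j}{p_k-p_{k+1}}-\tfrac12d_k^2=\tfrac12\|p_k-z_j\|^2-\tfrac12\|p_{k+1}-z_j\|^2.
\]
We sum over the block and use $p_{k_j}-z_j=n_j$ and $p_{k_{j+1}}-z_j=q+n_{j+1}$. Up to a term $\cO(K'\ell_j^2)$, the left-hand side of \eqref{block} is then at most
\begin{align}
&\ip{u_j}{n_j-q-n_{j+1}}+\frac\mu2\bigl(\rho_j^2-\|q+n_{j+1}\|^2\bigr)\notag\\
&\qquad=\ip{u_j}{n_j}-\ip{u_j+\mu q}{n_{j+1}}-\ip{u_j}{q}+\frac\mu2\bigl(\rho_j^2-\rho_{j+1}^2-\|q\|^2\bigr).\label{expand}
\end{align}
Lemma \ref{transport} with $x=\hat x=z_j$ shows that $u_j\in\cV(\cF_2,C_1K',s,z_j)$, so $\ip{u_j}{n_j}=0$ by \eqref{normal}. With $\hat x=z_{j+1}$, the same lemma and \eqref{log1} give a vector of $\cV(\cF_2,C_1K',s,z_{j+1})$ of the form $u_j+\mu q+\cO(K'\ell_j)$. By \eqref{normal} and \eqref{sizes}, it follows that $\ip{u_j+\mu q}{n_{j+1}}=\cO(K'\ell_j^2)$. Finally, by \eqref{log1} and \eqref{sizes}, the last two terms of \eqref{expand} add up to
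\[
\ip{u_j}{z_j-z_{j+1}}+\frac\sigma2\bigl(\omega(\rho_j)-\omega(\rho_{j+1})-\omega(\|q\|)\bigr)+\cO(\ell_j^2).
\]
Since $K'\|q\|^2=\cO(K'\ell_j^2)$, this proves \eqref{block}.

To absorb the error term, apply Lemma \ref{peel} to each $v_k$, with $x=p_k$, $\hat x=p_{k+1}$ and $H=2C_3K'$. We obtain vectors $\tilde v_k\in\cV(\cF,K,s,p_k)$, where $K=(C_1+2C_2C_3)K'$ has the form \eqref{level}. By \eqref{gain}, \eqref{blockgain} and \eqref{block},
\[
\sum_{k=k_j}^{k_{j+1}-1}E_K(\tilde v_k;p_k,p_{k+1})\le E_{K'}(u_j;z_j,z_{j+1})+\frac\sigma2\bigl(\omega(\rho_j)-\omega(\rho_{j+1})\bigr).
\]
When we sum over $j$, the last terms cancel, because $\rho_0=\rho_J=0$. Inequality \eqref{IH} then gives \eqref{chainineq}, and the induction is complete. \qed

\end{document}
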